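\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.05in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Keyprop}[thm]{Key Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rot}{\mathsf{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\title[A classification of CSF's for MZV's]{A classification of cyclic sum formulas \\ for multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all formulas for multiple zeta values that are obtained by altering the two ends of every rotation of a word by a fixed rule and summing. The rotation may be twisted by any linear substitution of finite order. Nonzero formulas exist for exactly six twists, and for each of these they form one explicit family. No transcendence conjecture is assumed.
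\end{abstract}

\maketitle

\section{Introduction}

The cyclic sum formula (CSF) was proved by Hoffman and Ohno \cite{HO} for multiple zeta values (MZV's), and by Ohno and Wakabayashi \cite{OW} for multiple zeta-star values (MZSV's). Tanaka and Wakabayashi \cite{TW} expressed it by operators $\rho_n$ and deduced it from the linear part of Kawashima's relation \cite{K}. Hirose, Murahara and Murakami \cite{HMM} extended it to a cyclic analogue of MZV's. Recently Hirose and Sato \cite{HS} found the sandwiched CSF, in which the rotating word is inserted into a second word, together with a version twisted by $t\mapsto1-t$. This raises the question of how many formulas of this kind there are. In this paper we give the complete list. It consists of the two families of Hirose and Sato and four more.

For $k_1>1$ and $k_2,\ldots,k_l\ge1$, let
$$\zeta(k_1,\ldots,k_l)=\sum_{m_1>\cdots>m_l>0}\frac1{m_1^{k_1}\cdots m_l^{k_l}}.$$
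Following Hoffman \cite{H}, put $\fH=\Q\langle x,y\rangle$ and $\fH^0=\Q+x\fH y$, and define a linear map on $\fH^0$ by $Z(1)=1$ and $Z(x^{k_1-1}y\cdots x^{k_l-1}y)=\zeta(k_1,\ldots,k_l)$. We extend $Z$ to $\fH$ as the homomorphism for the shuffle product $\sh$ with $Z(x)=Z(y)=0$ (see \cite{IKZ}).

Put $V=\Q x+\Q y$ and $z=x+y$. The symbols $u,u'$ denote letters, and $|v|$ is the length of a word $v$. For $B\in\fH$, we obtain $B_v$ (resp.~${}_vB$) by deleting the suffix (resp.~prefix) $v$ from the words of $B$ that have it, and discarding the other words.

Let $\check\fH^1$ be the span of the words that end in $y$ and contain $x$. The operators of \cite{TW} can be written as
$$\rho_n(w)=x(B_x-B_y)y,\qquad B=\text{the sum of the rotations of }z^{n-1}w.$$

\begin{thm}[Tanaka--Wakabayashi]\label{TW}
For $n\ge1$, $\rho_n(\check\fH^1)\subset\ker Z$.
\end{thm}

We shall replace $x(B_x-B_y)y$ by an arbitrary finite sum $\sum a_iB_{v_i}c_i$, allow the rotation to be twisted, and decide exactly when the conclusion remains true.

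\section{Main results}\label{sec2}

Let $g\in GL(V)$ have finite order $m$, and extend it to an automorphism of $\fH$. The \emph{twisted rotation} is the linear map given by $\rot(wu)=g(u)w$ and $\rot(1)=1$. In degree $n$ we have $\rot^n=g$, so the fixed space $\fN_g$ of $\rot$ is spanned by sums over orbits. An element $B$ lies in $\fN_g$ if and only if $\sum_uu\,({}_uB)=\sum_ug(u)B_u$. Deleting a first or last letter is a derivation for $\sh$, so $\fN_g$ is a shuffle subalgebra. For $B\in\fN_g$ and any word $v$,
\begin{equation}\label{ends}
B_v-(\text{its constant term})=\sum_uB_{uv}u=\sum_ug(u)B_{vu}.
\end{equation}

Let $\fI_x$ (resp.~$\fI_y$) be the span of the words containing $x$ (resp.~$y$). The ideal $\check\fN_g=\fN_g\cap\fI_x\cap\fI_y$ of $\fN_g$ has codimension at most $2$ in each degree. It contains nonzero homogeneous elements of arbitrarily large degree. Indeed, if $e_1,e_2$ is a complex eigenbasis of $g$, the orbit sums of $e_1^{mi}e_2^{mj}$ $(i,j\ge1)$ are linearly independent.

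Write $(a\otimes c)\#w=awc$. A \emph{rule of range $k\ge1$} is a map $\cC$ from the words of length $k$ to $\fH\otimes\fH$. Its operator is
$$\rho_\cC(B)=\sum_{|v|=k}\cC(v)\#B_v\qquad(B\in\fN_g).$$
We call $\cC$ \emph{admissible} if its values lie in $\fI_x\otimes\fI_y$.

The following table attaches a twist $g$ and a rule $\kappa$ of range $1$ to each M\"obius transformation $\sigma$ permuting $0,1,\infty$. The last column is used only in the proofs.
$$\renewcommand{\arraystretch}{1.45}
\begin{array}{|c|c||c|c||c|c||c|c|}\hline
\text{row}&\sigma(t)&g(x)&g(y)&\kappa(x)&\kappa(y)&(\delta_0,\delta_1)&H(s,t)\\ \hline\hline
1&t&x&y&x\otimes y&-x\otimes y&(1,1)&\frac{s-t}{s(1-t)}\\
2&\frac t{t-1}&z&-y&0&-x\otimes y&(-1,0)&\frac{s+t-st}s\\
3&\frac1t&-x&z&-x\otimes y&x\otimes y&(0,-1)&\frac{1-st}{1-t}\\
4&\frac{t-1}t&y&-z&0&x\otimes y&(0,0)&1-t+st\\
5&1-t&-y&-x&y\otimes x&x\otimes x+z\otimes y&(0,0)&\frac{1-s-t}{(1-s)t}\\
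6&\frac1{1-t}&-z&x&z\otimes x&y\otimes y-x\otimes x&(0,0)&\frac{1-s+st}{(1-s)t}\\ \hline
\end{array}$$
Put $\fA_g=\fH$ in rows 1--4 and $\fA_g=\fI_y$ in rows 5 and 6. For a word $A$, and then by linearity, define
$$\rho_{g,A}(B)=\sum_{A=ac}g(a)\,\rho_\kappa(B)\,c-\sum_{A=auc}g(a)\,(\kappa(u)\#B)\,c,$$
where the words $a,c$ may be empty.

\begin{thm}\label{exist}
Let $g$ be in the table and $A\in\fA_g$. Let $B\in\fN_g$ be homogeneous of degree $n\ge1$, and let $b_x,b_y$ be the coefficients of $x^n,y^n$ in $B$. Then
$$Z(\rho_{g,A}(B))=\sum_{j\ge0}(-1)^j\binom{n+j}j\Bigl\{b_x\Li_{n+j+1}(\delta_0)Z\bigl(g(A)_{x^j}\bigr)-b_y\Li_{n+j+1}(\delta_1)Z\bigl({}_{y^j}A\bigr)\Bigr\},$$
where $\Li_l(\delta)=\sum_{i\ge1}\delta^i/i^l$. In particular, $\rho_{g,A}(\check\fN_g)\subset\ker Z$.
\end{thm}

Theorem \ref{TW} is the case $A=1$ of row 1. Up to notation, rows 1 and 5 are \cite[Theorems 1.1 and 1.9]{HS}, where $A$ is restricted so that no regularization is needed. Our proof of Theorem \ref{exist} uses Stokes' theorem in the same way as \cite[\S2]{HS}. Rows 4 and 6 are close to the formula for affine twists in \cite[Theorem 1.8]{HS}, since $\sigma$ is then conjugate to a rotation whose center is off the path. In rows 2 and 3, $\sigma$ fixes an endpoint of the path, which is excluded there.

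Our main theorem says that there is no other formula.

\begin{thm}\label{main}
Let $g\in GL(V)$ be any element of finite order, and let $\cC$ be an admissible rule of any range $k$. The following are equivalent.
\begin{itemize}
\item[(i)] $Z(\rho_\cC(B))=0$ for all homogeneous $B\in\check\fN_g$ of degree $\ge k$.
\item[(ii)] $Z\rho_\cC$ vanishes on $B_0\sh\fN_g$ for some nonzero $B_0\in\fN_g$.
\item[(iii)] In degrees $\ge k$, either $\rho_\cC=0$, or $g$ is in the table and $\rho_\cC=\rho_{g,A}$ for some $A\in\fA_g$.
\end{itemize}
\end{thm}

For relations among convergent MZV's, no hypothesis on the rule is needed.

\begin{cor}\label{conv}
Let $g$ have finite order and let $\cC$ be any rule. Suppose that $\rho_\cC(B)\in\fH^0\cap\ker Z$ for all homogeneous $B\in\check\fN_g$ of large degree. Then, on $\check\fN_g$ in large degrees, either $\rho_\cC=0$, or $g$ is in the table and $\rho_\cC=\rho_{g,A}$ for some $A\in\fA_g$.
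\end{cor}

\begin{proof}
In large degrees $B_v=\sum g(u)B_{u'vu}u'$ by (\ref{ends}). So we may assume that $a$ and $c$ are nonempty words in every term $a\otimes c$ of $\cC$. On the $B$ in question, the terms outside $x\fH\otimes\fH y$ contribute zero in total. Discarding them leaves an admissible rule that satisfies (ii).
\end{proof}

To prove the theorems we recall some standard facts on iterated integrals \cite{C}. Put $\varpi_x(t)=1/t$, $\varpi_y(t)=1/(1-t)$ and $\omega_u=\varpi_u\,dt$, extended linearly to $V$. On $\Delta=\{1>s>t>0\}$ let
$$I(w)=I(s,t;w)=\int_{s>t_1>\cdots>t_n>t}\omega_{u_1}(t_1)\cdots\omega_{u_n}(t_n)\qquad(w=u_1\cdots u_n).$$
Let $\alpha_w(s)=I(1,s;w)$ and $\beta_w(t)=I(t,0;w)$, regularized by $\alpha_y=\log(1-s)$ and $\beta_x=\log t$. The maps $I,\alpha,\beta$ are shuffle homomorphisms, and
$$d\alpha_{wu}=-\alpha_w\omega_u,\qquad d\beta_{uw}=\beta_w\omega_u,\qquad Z(w)=\sum_{w=w_1w_2}\alpha_{w_1}(t)\beta_{w_2}(t).$$
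Near $0$ (resp.~$1$), $\alpha_w$ and $\beta_w$ are polynomials in $\log t$ (resp.~$\log(1-t)$) with analytic coefficients. The coefficients of $\beta_w$ vanish at $0$ if $w\in\fI_y$, and those of $\alpha_w$ vanish at $1$ if $w\in\fI_x$. For small $\eps$ and $\eps\le t\le s\le1-\eps$, we have uniformly
\begin{equation}\label{asym}
I(s,t;w)=\sum_{w=y^iw'x^j}\frac{(-\log(1-s))^i}{i!}Z(w')\frac{(-\log t)^j}{j!}+O\bigl((1-s+t)|\log\eps|^N\bigr).
\end{equation}
Here and below $N$ is an exponent whose value does not matter.

The functions $\beta_w$, with $w$ running over all words, are linearly independent over $\mathbb C(t)$ (see \cite{DDMS}). Hence $w\mapsto I(w)$ is injective, and
\begin{equation}\label{indep}
\text{the products $\alpha_a(s)\beta_c(t)$ are linearly independent over $\mathbb C(s,t)$.}
\end{equation}
Finally, for $B\in\fN_g$, (\ref{ends}) gives
\begin{equation}\label{dI}
dI(B_v)=\sum_u\bigl(I(B_{vu})\,\omega_{g(u)}(s)-I(B_{uv})\,\omega_u(t)\bigr).
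\end{equation}
In particular $dI(B)=\sum_uI(B_u)\theta_u$, where $\theta_u=\omega_{g(u)}(s)-\omega_u(t)$.

\begin{proof}[Proof of Theorem \ref{exist}]
Put $\eta=d\log H$, and identify $u\otimes u'$ with $\omega_u(s)\wedge\omega_{u'}(t)$. Direct calculation in each row gives
\begin{equation}\label{eta}
\sigma^*\omega_{g(u)}=\omega_u,\qquad\theta_u\wedge\eta=\kappa(u).
\end{equation}
We may assume that $A$ is a word. Let $\Delta_\eps=\{1-\eps\ge s\ge t\ge\eps\}$ and
$$f=\sum_{A=ac}I(1-\eps,s;g(a))\,I(t,\eps;c),\qquad\text{so that}\qquad df=-\sum_{A=auc}I(1-\eps,s;g(a))\,I(t,\eps;c)\,\theta_u.$$
The only poles of $\eta$ on $\Delta_\eps$ are simple poles along $s=t$ in row 1 and along $s+t=1$ in row 5. The function $I(B)$ vanishes on $s=t$. In row 5 it also vanishes on $s+t=1$, because $dI(B)$ restricts to zero on this line. Thus $fI(B)\eta$ is smooth on $\Delta_\eps$. Its restriction to the diagonal is zero; in row 1 it is a multiple of $d(s-t)$ there. By (\ref{eta}) and Stokes' theorem,
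\begin{align*}
I(1-\eps,\eps;\rho_{g,A}(B))={}&\int_\eps^{1-\eps}I(1-\eps,s;g(A))\,I(s,\eps;B)\,\partial_s\log H(s,\eps)\,ds\\
&+\int_\eps^{1-\eps}I(t,\eps;A)\,I(1-\eps,t;B)\,\partial_t\log H(1-\eps,t)\,dt.
\end{align*}
By (\ref{asym}), the left side is, up to $o(1)$, a polynomial in $\log\eps$ with constant term $Z(\rho_{g,A}(B))$.

Consider the first integral. In rows $1,\ldots,6$ the factor $\partial_s\log H(s,\eps)$ equals
$$\frac{\eps}{s(s-\eps)},\quad\frac{-\eps}{s(s+\eps-s\eps)},\quad\frac{-\eps}{1-s\eps},\quad\frac{\eps}{1-\eps+s\eps},\quad\frac{-\eps}{(1-s)(1-s-\eps)},\quad\frac{\eps}{(1-s)(1-s+s\eps)}.$$
The other two factors are $O(|\log\eps|^N)$, so the integral tends to $0$ in rows 3 and 4. In rows 5 and 6 we have $g(A)\in\fI_x$. Hence $I(1-\eps,s;g(A))=O((1-\eps-s)|\log\eps|^N)$, and the integral again tends to $0$.

In rows 1 and 2 we use
$$I(s,\eps;B)=b_x\frac{\log^n(s/\eps)}{n!}+O\bigl((s-\eps)|\log\eps|^N\bigr)$$
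and then (\ref{asym}). In row 2 we also replace $s+\eps-s\eps$ by $s+\eps$. Since $n\ge1$, the total error is $O(\eps|\log\eps|^N)$. Substituting $s=\eps/r$, we obtain, up to $o(1)$, a polynomial in $\log\eps$ with constant term
$$b_x\sum_jZ\bigl(g(A)_{x^j}\bigr)\int_0^1\frac{(\log r)^j}{j!}\frac{(-\log r)^n}{n!}\frac{\delta_0\,dr}{1-\delta_0r}.$$
The last integral equals $(-1)^j\binom{n+j}j\Li_{n+j+1}(\delta_0)$.

The substitution $(s,t)\mapsto(1-t,1-s)$ exchanges the functions $H$ of rows 2 and 3 and preserves the others up to sign. So the same estimates apply to the second integral, with $x$ and $y$ exchanged and prefixes in place of suffixes. They give the terms containing $b_y$, with the opposite sign.
\end{proof}

Next we realize $\rho_{g,A}$ by a rule. For $T=a\otimes c$, and by linearity for $T\in\fH\otimes\fH$, define rules of range $1$ by
$$T^+(u)=a\otimes uc,\qquad T^-(u)=ag(u)\otimes c.$$
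By (\ref{ends}), both have the operator $B\mapsto T\#B$ in positive degrees. We call the rules $T^+-T^-$ \emph{trivial}. With the outer action $a'(a\otimes c)c'=a'a\otimes cc'$, the operator $\rho_{g,A}$ belongs in positive degrees to the rule
$$\cC_A=\sum_{A=ac}g(a)\,\kappa\,c-\sum_{A=auc}g(a)\,\kappa(u)^+c.$$

\begin{lem}\label{adm}
For $A\in\fA_g$, the rule $\cC_A$ differs from an admissible rule $\cC'_A$ by a trivial rule.
\end{lem}

\begin{proof}
In rows 1--4, $\cC_A$ is admissible. In rows 5 and 6, put
$$\kappa_1(u)=\kappa(u)-y\otimes u\in x\otimes V,\qquad\kappa_2(u)=\kappa(u)+g(u)\otimes x\in V\otimes y.$$
Modulo trivial rules,
\begin{align*}
\kappa\,u-\kappa(u)^+&\equiv\kappa_1u-\kappa_1(u)^+,\\
g(u)\kappa-\kappa(u)^+&\equiv g(u)\kappa_2-\kappa_2(u)^+,\\
\kappa\,y+g(y)\kappa-\kappa(y)^+&\equiv\kappa_1y+g(y)\kappa_2-(\kappa_2(y)-y\otimes y)^+.
\end{align*}
Mark one letter $y$ of the word $A$. Apply the first line to each letter on its left, the second to each letter on its right, and the third to the marked letter. This uses every term of $\cC_A$ once. The result is admissible, because $g(y)=\pm x$ and $\kappa_2(y)-y\otimes y\in\Q\,x\otimes y$.
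\end{proof}

For $T=a\otimes c$ put $h_T=\alpha_a(s)\beta_c(t)$. By (\ref{indep}), $T\mapsto h_T$ identifies $\fH\otimes\fH$ with a space $\cL$ of functions. For a rule $\cC$ put
$$K_v=-\partial_s\partial_th_{\cC(v)}.$$
Theorem \ref{main} rests on the following statement, which turns identities between numbers into identities between functions. It is proved in \S\ref{sec3}.

\begin{Keyprop}\label{key}
Let $\cC$ be an admissible rule of range $k$ satisfying {\rm(ii)}. Then there are smooth $1$-forms $\Omega_v$ $(|v|=k-1)$ on a nonempty open subset of $\Delta$ with the following properties.
\begin{itemize}
\item[(a)] If $k=1$, the single form $\Omega$ is closed and $K_u\,ds\wedge dt=\theta_u\wedge\Omega$.
\item[(b)] If $k\ge2$, then $K_{u'vu}\,ds\wedge dt=\omega_{g(u)}(s)\wedge\Omega_{u'v}-\omega_{u'}(t)\wedge\Omega_{vu}$ for $|v|=k-2$.
\end{itemize}
\end{Keyprop}

\begin{proof}[Proof of Theorem \ref{main}]
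Theorem \ref{exist} shows that (iii) implies (i). Taking a nonzero homogeneous $B_0\in\check\fN_g$ of degree $\ge k$ shows that (i) implies (ii). Now assume (ii).

\smallskip\noindent\emph{Step 1: reduction to range $1$.} Let $k\ge2$. Define linear maps on $\fI_x\oplus\fI_x$ and $\fI_y\oplus\fI_y$ by
$$\pi_1(a,\tilde a)=\alpha'_a\varpi_{g(y)}-\alpha'_{\tilde a}\varpi_{g(x)},\qquad\pi_2(c,\tilde c)=\beta'_c\varpi_y-\beta'_{\tilde c}\varpi_x.$$
By (\ref{indep}) and the linear independence of $\varpi_x^2,\varpi_x\varpi_y,\varpi_y^2$,
$$\ker\pi_1=\{(ag(x),ag(y))\mid a\in\fI_x\},\qquad\ker\pi_2=\{(xc,yc)\mid c\in\fI_y\}.$$
Fix $v$ of length $k-2$. View the four tensors $\cC(u'vu)$ as one element of $(\fI_x\oplus\fI_x)\otimes(\fI_y\oplus\fI_y)$, with $u$ indexing the first direct sum and $u'$ the second. By (b) and (\ref{indep}) this element is killed by $\pi_1\otimes\pi_2$. So it is a sum of tensors with one factor in $\ker\pi_1$ or $\ker\pi_2$, that is,
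$$\cC(u'vu)=S_{vu}^+(u')+T_{u'v}^-(u),\qquad S_{vu},\,T_{u'v}\in\fI_x\otimes\fI_y.$$
By (\ref{ends}), the admissible rule $v'\mapsto S_{v'}+T_{v'}$ of range $k-1$ has the same operator as $\cC$ in degrees $\ge k$. It satisfies (ii), as we see by multiplying $B_0$ by a nonzero homogeneous element of $\fN_g$ of degree $\ge k$. By induction we may assume $k=1$.

\smallskip\noindent\emph{Step 2: the residue.} Put $\mu=ds\wedge dt/(s(1-s)t(1-t))$, and write
$$\theta_x\wedge\theta_y=\omega_{g(y)}(s)\wedge\omega_x(t)-\omega_{g(x)}(s)\wedge\omega_y(t)=F\mu,\qquad K_u\,ds\wedge dt=Q_u\mu.$$
Here $F\in\Q[s,t]$ and $Q_u\in\Q[s,t]\otimes\cL$ have degree at most $1$ in each variable. Since $g$ is invertible, the $2\times2$ coefficient matrix of $F$ is nonsingular. Hence $F=0$ is the graph $s=\sigma(t)$ of some M\"obius transformation. For any rule of range $1$, the equations $K_u\,ds\wedge dt=\theta_u\wedge\Omega$ have the unique solution
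\begin{equation}\label{Om}
\Omega(\cC)=(Q_x\theta_y-Q_y\theta_x)/F.
\end{equation}
The definitions give
\begin{equation}\label{triv}
\Omega(T^+)=-\partial_sh_T\,ds,\qquad\Omega(T^-)=\partial_th_T\,dt.
\end{equation}

By (a), $\Omega=\Omega(\cC)$ is closed. By (\ref{indep}) we may compute formally in $\mathcal O\otimes\cL$, where $\mathcal O$ is the local ring of $\Q[s,t]$ at $(F)$. Write $F\Omega=R\,dF+R'\,dt$. Closedness gives $dF\wedge(F\Omega)=F\,d(F\Omega)$, so $F$ divides $R'$. Thus $\Omega=R\,dF/F+R''dt$ with $R,R''\in\mathcal O\otimes\cL$. Using closedness again, we see that $F$ divides $dR\wedge dF$. We call the reduction $\overline R\in\Q(t)\otimes\cL$ of $R$ modulo $F$ the residue of $\Omega$.

Suppose $\overline R\ne0$. Since $\theta_u\wedge\Omega$ has no pole along $F=0$, each $\theta_u$ restricts to zero there. This says $\sigma^*\omega_{g(u)}=\omega_u$. Comparing poles, we see that $\sigma$ permutes $0,1,\infty$. By (\ref{eta}), $g$ is the corresponding entry of the table.

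Write $\overline R=\sum R_{a,c}(t)\,\alpha_{g(a)}\beta_c$, a finite sum over pairs of words. The divisibility of $dR\wedge dF$ reads
$$dR_{a,c}=\sum_u(R_{au,c}-R_{a,uc})\,\omega_u.$$
A nonzero constant combination of $\omega_x,\omega_y$ has no rational primitive. So descending induction on $|a|+|c|$ shows that all $R_{a,c}$ are constants and $R_{au,c}=R_{a,uc}$. Therefore there is $A\in\fH$ such that $R_{a,c}$ is the coefficient of $ac$ in $A$.

We claim that $A\in\fA_g$. Only rows 5 and 6 need proof. By admissibility, the coefficient of $\alpha_1\beta_{x^j}$ in $Q_u$ comes only from $x\otimes yx^j$, so it is a constant multiple of $(1-s)t$. The corresponding coefficient of $F\Omega$ is then a $1$-form that is regular at $(s,t)=(1,0)$ and vanishes there. At this point $F=0$ and $\partial_sF\ne0$. Hence the constant $R_{1,x^j}$ is zero for all $j\ge0$, which proves the claim.

By (\ref{eta}), $\Omega(g(a)\kappa c)=\alpha_{g(a)}\beta_c\,\eta$, and $\eta-dF/F$ has no pole along $F=0$. Together with (\ref{triv}), this shows that $\Omega(\cC'_A)$ also has residue $\overline R$. By Theorem \ref{exist}, the admissible rule $\cC-\cC'_A$ satisfies (ii), with $B_0$ multiplied by a nonzero element of $\check\fN_g$. It therefore remains to show that $\cC$ is trivial when $\overline R=0$.

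\smallskip\noindent\emph{Step 3: residue zero.} In the numerator of (\ref{Om}), the coefficients of $ds/(s(1-s))$ and $dt/(t(1-t))$ have bidegrees at most $(2,1)$ and $(1,2)$. Both are now divisible by $F$. So $\Omega$ is a combination of the forms $\omega_u(s)$ and $\omega_u(t)$ with coefficients in $\cL$, and we can write $\Omega=\partial_sh\,ds+\partial_t\tilde h\,dt$ with $h,\tilde h\in\cL$. Closedness gives $h-\tilde h=\alpha_a+\beta_c$ for some $a,c\in\fH$. Hence $\Omega=-dh_T$ for some $T$, which we choose with no term $1\otimes1$. By (\ref{triv}), the rule $\cC-(T^+-T^-)$ has $K_u=0$, so its values lie in $\fH\otimes1+1\otimes\fH$.

Write $T=\sum_ca(c)\otimes c=\sum_aa\otimes c(a)$, the sums being over words. The value $\cC(u)$ has no term with right factor $x$. Looking at such terms for $u=y$ and $u=x$, we find that $a(x)g(y)$ and $a(1)-a(x)g(x)$ are scalars. Thus $a(x)=a(1)=0$.

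Likewise, the terms with left factor $y$ show that $e\,c(y)-\lambda(e)c(1)$ is a scalar for every $e\in V$, where $\lambda(e)$ is the coefficient of $y$ in $g(e)$. Taking $e=g^{-1}(x)$ and $e=g^{-1}(y)$ gives $c(y)=c(1)=0$.

So neither $T^+-T^-$ nor $\cC$ has a term with an empty factor. Therefore $\cC=T^+-T^-$.
\end{proof}

\section{Proof of the Key Proposition}\label{sec3}

We write $Z(\rho_\cC(B))$ as an integral over $\Delta$, and show that $\fN_g$ supplies enough test functions to localize it.

Let $a\in\fI_x$ and $c\in\fI_y$ be words, and let $w$ be any word. The function $\sum\alpha_{a_1}(s)\beta_{a_2wc}(s)$, summed over $a=a_1a_2$ with $a_2\ne1$, has derivative $-\alpha_a'\beta_{wc}$. It tends to $0$ as $s\to0$ and to $Z(awc)$ as $s\to1$. Moreover $\beta_{wc}(s)=\int_0^sI(s,t;w)\beta'_c(t)\,dt$. Hence
\begin{equation}\label{int}
Z(\rho_\cC(B))=\iint_\Delta\sum_{|v|=k}K_v\,I(B_v)\,ds\,dt.
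\end{equation}
Put $L=1-\log(t(1-s))$. Then $I(w)=O(L^N)$, and admissibility gives $K_v=O(L^N/(s(1-t)))$. So $L^Ne^{L/2}K_v$ is integrable on $\Delta$ for every $N$.

Let $W$ be the quotient of the shuffle algebra $\fH\otimes\R$ by the words of length $>k$. It is a finite-dimensional local algebra. Deconcatenation is a shuffle homomorphism, so
$$J(B)=\sum_{|v|\le k}I(B_v)\,v$$
defines a ring homomorphism from $\fN_g$ to $W$-valued functions on $\Delta$. For a $W$-valued function $\Psi$ put
$$\Lambda(\Psi)=\iint_\Delta\sum_{|v|=k}K_v\cdot\bigl(\text{coefficient of $v$ in }J(B_0)\Psi\bigr)\,ds\,dt.$$
By (ii) and (\ref{int}), $\Lambda(J(B))=0$ for all $B\in\fN_g$. A smooth function on $\R^l$ can be evaluated on $W^l$ by its Taylor expansion at the scalar parts, which terminates at order $k$.

We need three lemmas. The first borrows from Chevyrev and Lyons \cite{CL} the use of unitary matrices to obtain bounded functions from iterated integrals.

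\begin{lem}\label{dense}
For $B^1,\ldots,B^l\in\fN_g$ and $\chi\in C_c^\infty(\R^l)$, we have $\Lambda\bigl(\chi(J(B^1),\ldots,J(B^l))\bigr)=0$.
\end{lem}

\begin{proof}
Call $(X,P)$ a \emph{model} if $X=X_xx+X_yy$ with skew-Hermitian matrices $X_x,X_y$, and $P$ is a complex matrix with $g(X)P=PX$. Then $\tr(PX^n)$ is fixed by $\rot$.

These traces span $\fN_g\otimes\mathbb C$. Indeed, in degree $n\ge1$ this space is spanned by the sums $\sum_{i=0}^{n-1}\rot^i(w_1\cdots w_n)$, where $w_i\in V\otimes\mathbb C$, $g(w_i)=\lambda_iw_i$ and $\lambda_1\cdots\lambda_n=1$. With indices modulo $n$, let $X$ have entry $w_i$ in position $(i-1,i)$ and zeros elsewhere. Let $P$ be diagonal with entries $\lambda_{i+1}\cdots\lambda_n$ $(0\le i<n)$. Then $g(X)P=PX$, and $\tr(PX^n)$ is the given sum. Since $P$ is unitary and $g$ is real, the skew-Hermitian solutions of $g(X)P=PX$ are a real form of the space of all solutions. The values of the polynomial map $X\mapsto\tr(PX^n)$ have the same complex span on both spaces.

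For a model put $X_w=X_{u_1}\cdots X_{u_n}$ for $w=u_1\cdots u_n$, and
$$G_\lambda=\sum_w\lambda^{|w|}I(w)X_w,\qquad\Psi_\lambda=\sum_n\lambda^nJ(\tr(PX^n))=\sum_{|v|\le k}\lambda^{|v|}\tr(PG_\lambda X_v)\,v.$$
We have $\partial_sG_\lambda=\lambda\sum_u\varpi_u(s)X_uG_\lambda$, so $\|G_\lambda\|\le e^{C|\operatorname{Im}\lambda|L}$ for a constant $C$. Hence $\Lambda(\Psi_\lambda)$ is holomorphic in a strip around the real axis. Its Taylor coefficients at $0$ vanish, so it is zero for all real $\lambda$.

Models are closed under real scaling of $X$, complex conjugation, and the operation $(X\otimes1+1\otimes X',P\otimes P')$. The last operation multiplies the functions $\Psi_1$. So the real members of the complex span of all the $\Psi_1$ form a unital algebra $\mathcal A$ of bounded functions, and $\Lambda$ vanishes on $\mathcal A$. Approximating $\chi$ by polynomials in the $C^k$ norm on a cube, we get
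\begin{equation}\label{bounded}
\Lambda(\chi(\Psi^1,\ldots,\Psi^l))=0\qquad(\Psi^i\in\mathcal A).
\end{equation}

Cauchy's estimate on circles of radius $1/L$ gives $\partial_\lambda^n\Psi_\lambda=O(L^n)$ uniformly for $0\le\lambda\le1$. Taking difference quotients at $\lambda=0$, we see that each $J(B^i)$ is a pointwise limit of elements of $\mathcal A$ that are uniformly $O(L^N)$. The derivatives of $\chi$ are bounded, so the lemma follows from (\ref{bounded}) by dominated convergence.
\end{proof}

\begin{lem}\label{jets}
For $p$ in a dense open subset of $\Delta$, the values $J(B)(p)$ with $B\in\fN_g$ span $W$.
\end{lem}

\begin{proof}
We show that there is no nontrivial relation $\sum_{|v|\le k}q_v\sh B_v=0$, with fixed $q_v\in\fH$, valid for all $B\in\fN_g$. Then some maximal minor of the matrix $(B_v)_{B,v}$ over the integral domain $(\fH,\sh)$ is nonzero. Its image under $I$ is a nonzero analytic function, and the lemma follows.

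Suppose there is such a relation. Extend scalars to $\mathbb C$ and use an eigenbasis $e_1,e_2$ of $g$ as letters. Let $v_0$ be a shortest word with $q_{v_0}\ne0$. Put
$$w=(e_1^ie_2e_1)(e_2e_1e_2^j)\,v_0,$$
where $i,j$ exceed $k+2$ and all $\deg q_v$, and the number of occurrences of each letter in $w$ is divisible by $m$. Then $B=\sum_{l=0}^{|w|-1}\rot^l(w)$ is fixed by $\rot$.

Let $D_1,D_2$ delete the prefixes $e_1,e_2$, and put
$$D=(\ad D_2)^{j+1}(D_1)\circ(\ad D_1)^{i+1}(D_2).$$
Both factors are shuffle derivations that kill every $q_v$. Hence $\sum q_v\sh D(B_v)=0$. For $|v|>|v_0|$ we have $D(B_v)=0$ by degree. For $|v|=|v_0|$ it is a scalar. A rotation of $w$ with suffix $v$ contributes to this scalar exactly when its first $i+2$ letters contain one $e_2$ and its next $j+2$ letters contain one $e_1$.

Only $w$ itself satisfies these two conditions. Moving $l$ letters from the front to the back, with $1\le l\le i+j+1$, puts at least two $e_2$'s in the first block. The remaining rotations move $l$ letters from the back to the front, with $1\le l\le|v_0|+2$, and put at least two $e_1$'s in the second block. Therefore $q_{v_0}=0$, a contradiction.
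\end{proof}

The third lemma recovers an interval from its twisted cyclic sums. For untwisted cyclic sums of iterated integrals, compare \cite{DPR,VM}.

\begin{lem}\label{sep}
Let $p=(s,t)\in\Delta$ with $s+t\ne1$, and let $p'\in\Delta$. If $I(p;B)=I(p';B)$ for all $B\in\fN_g$, then $p=p'$.
\end{lem}

\begin{proof}
For $j\in\mathbb Z/m\mathbb Z$, let $C_j$ be the oriented plane curve $\psi_j(r)=(\beta_{g^j(x)}(r),\beta_{g^j(y)}(r))$, $0<r<1$. It is a linear image of $C_0$, which is parametrized by $(\log r,-\log(1-r))$.

The curve $C_0$ has just two affine symmetries: the identity and the reflection induced by $r\mapsto1-r$. Indeed, a symmetry permutes the two asymptotes, which are the coordinate axes. After composing with the reflection if necessary, it is diagonal with positive entries $a,b$. Then $r^a+(1-r)^b=1$ for all $r$, so $a=b=1$.

Translates of the $C_j$ are closed connected analytic curves, so two of them coincide or meet in a discrete set. The reflection reverses the orientation of $C_0$. Hence an oriented arc on a translate of some $C_j$ determines $j$, the translation, and the parameter interval.

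For $t\le r\le s$, let $\Gamma_{j,r}$ be the path from the origin that follows a translate of $\psi_j|_{[r,s]}$ and then a translate of $\psi_{j-1}|_{[t,r]}$. Its iterated integrals are
$$S_{j,r}(w)=\sum_{w=w_1w_2}I(r,t;g^{j-1}(w_1))\,I(s,r;g^j(w_2)).$$
They determine the integrals of all polynomial $1$-forms along $\Gamma_{j,r}$, and hence determine $\Gamma_{j,r}$ as a current. Its two pieces lie on different curves. Otherwise a symmetry of $C_0$ would carry $\psi_0(s)$ to $\psi_0(t)$, which forces $s=t$ or $s+t=1$.

Let $S'_{j',r'}$ be defined in the same way from $p'$. For interior parameters $r,r'$, the preceding remarks show that
\begin{equation}\label{inj}
S_{j,r}=S'_{j',r'}\quad\Longrightarrow\quad(j,r,p)=(j',r',p'),
\end{equation}
because the current determines the two adjacent intervals $[r,s]$ and $[t,r]$ with their labels $j$ and $j-1$. For the same reason $(j,r)\mapsto S_{j,r}$ is injective for $t<r<s$.

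Let $\nu$ be the image of the signed measure $\sum_j\omega_{g^j(x)}(r)$ under $(j,r)\mapsto S_{j,r}\in\R^{\{\text{words}\}}$, and define $\nu'$ likewise. For a word $w$ of length $n-1$, the orbit sum of $wx$ is
$$B=\sum_{l=1}^{mn}\rot^l(wx)=\sum_j\sum_{w=w_1w_2}g^j(w_2x)\,g^{j-1}(w_1).$$
Thus $I(p;B)=\int S(w)\,d\nu(S)$. On the compact union of the two supports, the coordinates $S(w)$ span a unital algebra that separates points. So the hypothesis and the Stone--Weierstrass theorem give $\nu=\nu'$. By injectivity $\nu\ne0$, and both measures are carried by the images of interior parameters. These two images therefore meet, and (\ref{inj}) gives $p=p'$.
\end{proof}

\begin{proof}[Proof of Key Proposition \ref{key}]
We have $\theta_x\wedge\theta_y\not\equiv0$. By Lemma \ref{jets} and (\ref{dI}), there are $B^1,B^2\in\fN_g$ such that the Jacobian of
$$f=(f_1,f_2)=(I(B^1),I(B^2))\colon\Delta\to\R^2$$
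is not identically zero.

Let $E\subset\R^2$ be the closed set of limit values of $f$ at $\partial\Delta$. Each $I(w)$ is a polynomial in the functions $\beta_{w'}(s)$ and $\beta_{w'}(t)$. By their expansions at $0$ and $1$, the map $f$ is definable in the structure $\R_{\mathrm{an},\exp}$, which is o-minimal \cite{DM}. A nonempty set $Y$ definable in such a structure satisfies $\dim(\overline Y\setminus Y)<\dim Y$ \cite[Ch.~4, (1.8)]{D}. Applying this to the graph of $f$ gives $\dim E\le1$. Over $\R^2\setminus E$ the map $f$ is proper.

By Sard's theorem we can choose $p=(s,t)$ in the open set of Lemma \ref{jets} such that $s+t\ne1$, $I(p;B_0)\ne0$, and $f(p)$ is a regular value outside $E$. The fiber of $f$ through $p$ is finite. By Lemma \ref{sep} there is $B^3\in\fN_g$ such that $f_3=I(B^3)$ separates $p$ from all other points of this fiber.

Let $U$ be a small disc around $f(p)$. Then $f^{-1}(U)$ consists of finitely many relatively compact sheets, each mapped diffeomorphically onto $U$. Let $O$ be the sheet containing $p$. If $U$ is small enough, there is $\chi_3\in C_c^\infty(\R)$ that equals $1$ near $f_3(O)$ and $0$ near the values of $f_3$ on the other sheets. Moreover, at each point of $O$ the values $J(B_0\sh B)$ span $W$, since $J(B_0)$ is invertible there.

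Given $B\in\fN_g$, put $B'=B_0\sh B$, and choose $\chi_4\in C_c^\infty(\R)$ equal to the identity near the values of $I(B)$ on $O$. Let $\chi\in C_c^\infty(U)$. Apply Lemma \ref{dense} to $(B^1,B^2,B^3,B)$ and the product $\chi\chi_3\chi_4$. The resulting $W$-valued function is $\chi(J(B^1),J(B^2))J(B)$ on $O$ and is zero elsewhere. Expanding $\chi$ by Taylor's formula, we obtain
$$\sum_{i+j\le k}\int_O(\partial_1^i\partial_2^j\chi)(f)\,M_{ij}\,df_1\wedge df_2=0,\qquad M_{00}\,df_1\wedge df_2=\sum_{|v|=k}K_vI(B'_v)\,ds\wedge dt.$$
Here $M_{ij}$ is a combination of the $I(B'_v)$ with $|v|\le k-i-j$, with smooth coefficients independent of $B$.

Since $\chi$ is arbitrary, $\sum(-\partial_1)^i(-\partial_2)^jM_{ij}=0$ in the coordinates $f_1,f_2$. By (\ref{dI}), each derivative raises $|v|$ by at most one. Hence there are smooth $1$-forms $\Omega_v$ on $O$, independent of $B$, such that
$$\sum_{|v|=k}K_vI(B'_v)\,ds\wedge dt=d\Bigl(\sum_{|v|<k}I(B'_v)\,\Omega_v\Bigr).$$
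Expand the right side by (\ref{dI}). The values $J(B')$ span $W$ at each point of $O$, so we may compare the coefficients of each $I(B'_v)$. The words of length $k$ give the equations in (a) and (b). For $k=1$ the empty word gives $d\Omega=0$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{For MZSV's}

Define $\overline Z$ on $x\fH y$ in the same way as $Z$, but with $m_1\ge\cdots\ge m_l>0$ in the series. Let $\gamma$ be the automorphism with $\gamma(x)=x$ and $\gamma(y)=z$, and put $\mathsf d(wy)=\gamma(w)y$. Then $\overline Z=Z\mathsf d$. The classification carries over as follows.

\begin{cor}
Let $g$ have finite order, put $g'=\gamma g\gamma^{-1}$, and let $\cC$ be a rule of range $k$ with values in $x\fH\otimes\fH y$. Then $\overline Z\rho_\cC$ vanishes on a nonzero ideal of $\fN_g$ if and only if, in degrees $\ge k$, either $\rho_\cC=0$, or $g'$ is in the table and $\mathsf d\rho_\cC=\rho_{g',A}\gamma$ for some $A\in\fA_{g'}$.
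\end{cor}

\begin{proof}
The map $\gamma$ is an isomorphism of shuffle algebras from $\fN_g$ onto $\fN_{g'}$. We have $\mathsf d(aB_vc)=\gamma(a)\gamma(B_v)\mathsf d(c)$, and $\gamma(B_v)$ is a fixed linear combination of the $\gamma(B)_{v'}$ with $|v'|=k$. So $\mathsf d\rho_\cC\gamma^{-1}$ is the operator of an admissible rule of range $k$, and Theorem \ref{main} applies.
\end{proof}

For instance, the exchange $x\leftrightarrow y$ is not in the table, so it admits no formula for MZV's. Its conjugate by $\gamma$ is row 2, so it does admit formulas for MZSV's.

\section{Remarks}

\subsection{Special evaluations}
Take $A=1$ in rows 1--4 and $A=y$ in rows 5 and 6. The six operators are
\begin{gather*}
x(B_x-B_y)y,\qquad-xB_yy,\qquad x(B_y-B_x)y,\qquad xB_yy,\\
x(B_yz-zB_y-B)y,\qquad x\bigl((B_x-B_y)x+yB_y\bigr)y.
\end{gather*}
In degrees $\ge2$, deleting the suffix $yy$ from the last two leaves $-xzB_{yy}$ and $xyB_{yy}$. By Lemma \ref{jets}, no nontrivial linear combination of the $B_v$ vanishes on a nonzero ideal of $\fN_g$. Hence each of the six twists gives nonzero relations of arbitrarily large weight.

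\subsection{Examples}
In row 4, the orbit sum of $x^2$ is $B=x^2-xy+2yx+y^2$. With $A=1$ we obtain Euler's relation $\zeta(2,1)=\zeta(3)$.

In row 3, the pairs $(A,B)=(xy,\,y+z)$ and $(1,\,zyz+yzy)$ give
$$2\zeta(2,1,1)+2\zeta(3,1)=\zeta(2)^2,\qquad\zeta(2,2)+\zeta(2,1,1)=\tfrac74\zeta(4).$$
In weight $4$ the linear part of Kawashima's relation is spanned by duality and the sum formula, and it contains the untwisted sandwiched relations \cite[Remark 1.4]{HS}. It does not contain the second identity. So the reduction used in \cite{TW} cannot yield Theorem \ref{exist}.

\subsection{Scope of the classification}
The proofs remain valid with $\R$ in place of $\Q$. Allowing real coefficients in a rule, such as fixed MZV's or powers of $\pi$, therefore gives only real linear combinations of the same formulas.

For regularized values, admissibility cannot be dropped from Theorem \ref{main}. In row 5 we saw that $I(1-\eps,\eps;B)=0$, so $Z(B)=0$ in positive degrees. The operator $B\mapsto B$ is not of the form $\rho_{g,A}$, because the latter raises degrees.

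Finally, Theorem \ref{main} classifies formulas that hold uniformly in $B$. We do not determine the linear dependencies among the six families in a fixed weight, nor whether together they span all linear relations among MZV's.

\end{document}
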